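\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\ga}{\mathfrak g}
\newcommand{\ha}{\mathfrak h}
\newcommand{\ia}{\mathfrak i}
\newcommand{\ka}{\mathfrak k}
\newcommand{\qa}{\mathfrak q}
\newcommand{\ta}{\mathfrak t}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\Hom}{Hom}
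\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dimv}{\underline{dim}}

\title[Semisimple orbits as hyperk\"ahler quotients]{Semisimple adjoint orbits that are finite-dimensional hyperk\"ahler quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C26; Secondary 53D20, 17B08, 16G20}

\begin{document}

\begin{abstract}
An adjoint orbit of a complex simple group $G$ is a linear quotient if it is a Hamiltonian reduction of a symplectic $G$-module by a reductive group commuting with $G$. Such an orbit is a hyperk\"ahler quotient of a finite-dimensional flat space. For $\SL_n$, every semisimple orbit has a description of this kind by quivers, and it has been an open problem to find one for the other groups. We determine all semisimple orbits that are linear quotients. For orthogonal and symplectic groups they are the orbits of matrices of rank at most $6$, and of matrices of rank $8$ whose eigenvalues satisfy a relation $\lambda_1\pm\lambda_2\pm\lambda_3\pm\lambda_4=0$. The exceptional groups contribute a single family, for $G_2$. It follows that the cotangent bundle of the full flag variety is an equivariant Hamiltonian reduction of a vector space exactly in types $A_n$, $B_2$, $B_3$, $B_4$, $C_3$, $C_4$, $D_4$ and $D_5$.
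\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply connected semisimple complex algebraic group and $\OO_\lambda\subset\ga\cong\ga^*$ the orbit of a semisimple element $\lambda$. We call $\OO_\lambda$ a \emph{linear quotient} if there are a reductive group $H$, a finite-dimensional symplectic $G\times H$-module $M$ with moment map $(\mu_G,\mu_H)$, and an $H$-invariant $\zeta\in\ha^*$, such that $\mu_G$ induces an isomorphism of varieties
\[
\mu_H^{-1}(\zeta)\git H\longrightarrow\OO_\lambda .
\]
The left-hand side is the hyperk\"ahler quotient \cite{HKLR} of the flat space $M$ by a maximal compact subgroup of $H$. In gauge theory it is a Higgs branch with flavor group $G$.

Kronheimer \cite{Kr}, Biquard \cite{Bi} and Kovalev \cite{Ko} showed that all semisimple orbits carry complete hyperk\"ahler metrics. They obtained them from Nahm's equations, that is, as quotients of infinite-dimensional spaces. For $G=\SL_n$ finite dimensions suffice, since every semisimple orbit is a quiver variety (Kraft and Procesi \cite{KP79}, Nakajima \cite{Na}). The nilpotent orbits of all classical groups have finite-dimensional descriptions too (Kraft and Procesi \cite{KP82}, Kobak and Swann \cite{KS96}). But in the orthogonal and symplectic cases the groups $H$ used there have almost no center, so the level $\zeta$ cannot be moved to reach general semisimple orbits. This leaves the following problem:

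\emph{Which semisimple orbits of the other simple groups are linear quotients?}

The lack of such a description is pointed out by Dancer, Kirwan and R\"oser \cite[Section~1]{DKR}. It is an obstacle to extending the quiver construction of hyperk\"ahler implosion \cite{DKS} beyond $\SL_n$, see Dancer, Doran, Kirwan and Swann \cite[Section~3]{DDKS}. Substitutes have been proposed by means of Nahm's equations \cite{DKR} and of Coulomb branches \cite{Bo}. We solve the problem with no restriction on $H$ or $M$ (Theorem~\ref{thm:main}). For the classical groups the answer is this:

\emph{Let $\lambda$ be a semisimple element of $\so(V)$ or $\spa(V)$ with non-zero eigenvalues $\pm\lambda_1,\ldots,\pm\lambda_r$, counted with multiplicity. Then $\OO_\lambda$ is a linear quotient if and only if $r\leq3$, or $r=4$ and $\lambda_1\pm\lambda_2\pm\lambda_3\pm\lambda_4=0$ for some choice of signs.}

In Section~\ref{sec:small} we construct the quotients in this list. The main part of the work is to show that there are no others. A linear quotient gives a point of $M$ with coisotropic orbit, and its components in the indecomposable summands of $M$ inherit this property. Section~\ref{sec:local} studies these components. In Section~\ref{sec:large} we assemble them into a module for a deformed preprojective algebra. A computation with real roots shows that all eigenvalues of $\lambda$ are handed on together from one simple factor of $G\times H$ to another, and that this can only end in a half-spin module of $\Spin_8$. Section~\ref{sec:final} treats the exceptional groups and the cotangent bundles of flag varieties.

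Several of our tools are borrowed. The lifting in Section~\ref{sec:small} is that of \cite{KP82}, and coincidences between groups of small rank were used for nilpotent orbits by Kobak and Swann \cite{KS98}. The translation of tuples of matrices with sum zero into modules for deformed preprojective algebras is due to Crawley-Boevey \cite{CB03}. Orthogonal and symplectic data are regarded as fixed points of an involution as in Derksen and Weyman \cite{DW}. The reduction of tensors in Section~\ref{sec:tensor} plays the role that castling has for Sato and Kimura \cite{SK}.

\subsection*{Notations and conventions}
All groups and vector spaces are complex. A \emph{formed space} $B$ is a vector space with a non-degenerate symmetric or skew-symmetric form. We write $\I(B)$ for the identity component of its isometry group and $\ia(B)$ for the Lie algebra. Adjoints are denoted by $x^*$. We identify $\gl(B)$ with its dual by $\tr$, and $\ia(B)$ with its dual by $\frac12\tr$. Moment maps satisfy $\omega(v,\xi x)=\langle d\mu_x(v),\xi\rangle$. If $B$ and $D$ have forms of opposite type, then $B\otimes D=\Hom(D,B)$ is symplectic, and we scale $\omega$ so that the moment maps of $\I(B)$ and $\I(D)$ are $xx^*$ and $-x^*x$.

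A \emph{standard module} of a simple group $Q$ is a self-dual irreducible module $W$ of dimension at least $8$ for which $Q\to\I(W)$ is onto. The group $\Spin_8$ has three of them, and any other simple group has at most one. Characters of tori are written additively, and $W_\chi$ is the weight space of weight $\chi$.

\section{Preliminaries on rigid points}\label{sec:prelim}

Let a reductive group $K$ act on a smooth symplectic variety $X$ with moment map $\mu$. We call $x\in X$ \emph{rigid} for $K$ if $\ker d\mu_x=(\ka x)^\perp$ is isotropic. Then $(\ka x)^\perp\subset\ka x$, with quotient $[\ka,\mu(x)]$. So for every torus $T\subset K$ fixing $x$ we have an isomorphism of $T$-modules
\begin{equation}\label{eq:char}
T_xX\oplus[\ka,\mu(x)]\cong\ka x\oplus(\ka x)^*,
\end{equation}
and in particular
\begin{equation}\label{eq:dim}
\dim X+\dim K\mu(x)\leq2\dim K-2\dim T.
\end{equation}

\begin{lemma}\label{lem:inherit}
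Let $x$ be a rigid point of a symplectic $K$-module $M$.
\begin{enumerate}
\item $x$ is rigid for every reductive subgroup of $\Sp(M)$ containing the image of $K$.
\item The component of $x$ in an orthogonal direct summand of $M$ is rigid.
\item Suppose $K=Q\times K'$, and $Q$ acts through a reductive group $\hat Q$ that acts symplectically on $M$ and commutes with $K'$. Then $\hat y=\mu_{\hat Q}(x)$, as a point of its $\hat Q$-orbit, is rigid for $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2) the new kernel is a subspace of the old one. In (3), if $[\xi,\hat y]$ projects to zero in $\qa$, then $\xi x\in\ker d\mu_x$. The symplectic products of the vectors $\xi x$ agree with those of the vectors $[\xi,\hat y]$.
\end{proof}

Whenever an element $\hat y\in\hat\qa$ is called rigid for $Q$, this refers to its $\hat Q$-orbit. To apply \eqref{eq:dim} we need lower bounds for orbits. The orbit of a non-central element of $\gl_e$, $\so_e$ or $\spa_e$ has dimension at least $2e-2$, $2e-6$ or $e$, respectively.

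\begin{lemma}\label{lem:orbits}
Let $D$ be a formed space of dimension $d$ and $\OO$ the orbit of $y\in\ia(D)$.
\begin{enumerate}
\item If $y$ has rank at least $n$, where $n\leq d/2$, then $\dim\OO\geq d(n-1)/2$.
\item If $y$ has at least $8$ non-zero eigenvalues, then $\dim\OO\geq\min\{8d-52,\ d(d-2)/4\}$. If moreover $D$ is symplectic, then $\dim\OO\geq5d/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) all eigenspaces have dimension at most $d-n$, so the centralizer of $y$ in $\gl(D)$ has dimension $z\leq d(d-n)$. The centralizer formulas \cite[Section~6.1]{CM} give $2\dim\OO\geq d^2-d-z$. For (2), a semisimple element with $2s$ non-zero eigenvalues has an orbit of dimension at least $2s(d-2s)+s(s\mp1)$, with the plus sign for symplectic $D$. This is concave in $s\in[4,d/2]$.
\end{proof}

\begin{prop}\label{prop:rigid}
If $\OO_\lambda$ is a linear quotient, then there are a connected reductive group $\Gamma=G\times H$ and a rigid point $x$ of a symplectic $\Gamma$-module such that $\mu_G(x)=\lambda$, the element $\mu_H(x)$ is central, and the projection $\Gamma_x^\circ\to G_\lambda$ is an isogeny.
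\end{prop}
\begin{proof}
Take $x\in\mu_H^{-1}(\zeta)$ over $\lambda$ with closed $H$-orbit. Let $L=H_x$ and $N=N_H(L)/L$. The moment map of $N$ on the symplectic $G\times N$-module $M^L$ is the restriction of $\mu_H$, which takes values in $(\mathfrak l^\perp)^L=\mathfrak n^*$. By Luna \cite{Lu}, the orbit $Nx$ is closed and $M^L\git N\to M\git H$ is finite. So the reduction of $M^L$ by $N$ has dimension $\dim\OO_\lambda$ at $x$. Replace $(H,M)$ by $(N^\circ,M^L)$. Now $H_x$ is trivial, and therefore
\[
\dim M=2\dim H+\dim\OO_\lambda .
\]
As $\dim\Gamma x\geq\dim H+\dim\OO_\lambda$, the kernel of $d\mu_x$ has dimension at most $\dim H$. It contains the isotropic space $\ha x$ and so equals it. Hence $\dim\Gamma_x=\dim G_\lambda$, and $G_\lambda$ is connected.
\end{proof}

\section{Linear quotients for orbits of small rank}\label{sec:small}

Call an orbit \emph{good} if it is a linear quotient for a group $H\subset\Sp(M)$ that acts freely on $\mu_H^{-1}(\zeta)$ and contains the image of the center of $G$. The semisimple orbits of $\SL_n$ are good. Indeed, they are the quiver varieties of a chain $\CC^{n_1}\rightleftarrows\cdots\rightleftarrows\CC^{n_k}\rightleftarrows\CC^n$ with $H=\prod\GL_{n_i}$, where $\zeta$ consists of the differences of the distinct eigenvalues \cite{KP79,Na}, and a scalar on $\CC^n$ acts as the inverse scalar in $H$. Products of good orbits are good. This covers $\so_4$ and $\so_6$.

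\begin{lemma}\label{lem:lift}
Let $V$ and $V'$ be formed spaces of opposite type with $\dim V'=2r$, where $\dim V>2r$ if $V$ is orthogonal. Let $\lambda\in\ia(V)$ and $\lambda'\in\ia(V')$ be semisimple of rank $2r$ with the same non-zero eigenvalues. If $\OO_{\lambda'}$ is good, or if $\ia(V')=\so_2$, then $\OO_\lambda$ is good.
\end{lemma}
\begin{proof}
Let $Y$ be the set of $v\in\Hom(V',V)$ with $v^*v\in\OO_{\lambda'}$. Each $v\in Y$ is injective with non-degenerate image, so $vv^*$ is semisimple with the same eigenvalues as $\lambda$. By the assumption on $\dim V$ it lies in $\OO_\lambda$. If $v_1v_1^*=v_2v_2^*$, then $v_2=v_1g$ for a unique isometry $g$ of $V'$. This $g$ preserves $\OO_{\lambda'}$, and the centralizer of the invertible element $\lambda'$ in the full isometry group is connected, so $g\in\I(V')$. Thus $v\mapsto vv^*$ makes $Y$ a principal $\I(V')$-bundle over $\OO_\lambda$. For $\ia(V')=\so_2$ we are done, with $H=\SO_2$.

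Otherwise let $(H',M',\zeta')$ present $\OO_{\lambda'}$ as a good orbit of the simply connected cover $G'$ of $\I(V')$. Put
\[
M=M'\oplus\Hom(V',V),\qquad\zeta=(0,\zeta'),
\]
and let $H$ be the image of $G'\times H'$ in $\Sp(M)$. Then $\mu_H^{-1}(\zeta)/H'=Y$, so the quotient by $H$ is $\OO_\lambda$. If $(g',h')$ fixes a point of the level set, then $g'$ is trivial on $V'$ and hence central. So $(g',h')$ acts on $M$ as an element of $H'$, which must be trivial. Finally, the center of $G$ acts by $\pm1$ on $\Hom(V',V)$ and trivially on $M'$. The same is achieved by a central element of $G'$, corrected on $M'$ by an element of $H'$.
\end{proof}

Starting from $\so_2$, $\so_4$ and $\so_6$, the lemma gives all symplectic orbits of rank at most $6$, and from these all orthogonal orbits of rank at most $6$. Now let $\lambda\in\so_8$ satisfy $\lambda_1\pm\lambda_2\pm\lambda_3\pm\lambda_4=0$. Then $\lambda$ has rank at most $6$ on one of the half-spin modules, so its orbit is good by triality. Two more applications of the lemma lead to the following result.

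\begin{thm}\label{thm:small}
Let $\lambda\in\ia(V)$ be semisimple with non-zero eigenvalues $\pm\lambda_1,\ldots,\pm\lambda_r$. If $r\leq3$, or if $r=4$ and $\lambda_1\pm\lambda_2\pm\lambda_3\pm\lambda_4=0$ for some signs, then $\OO_\lambda$ is a linear quotient, with $H$ acting freely on $\mu_H^{-1}(\zeta)$.
\end{thm}

\begin{rmk}
The regular element $(1,2,3,4,0)$ of $\so_{10}$ is reached through the chain
\[
\SO_{10},\quad\Sp_8,\quad\Spin_8,\quad\Sp_6,\quad\SL_4,\quad\GL_3,\quad\GL_2,\quad\GL_1 .
\]
Here $\Spin_8$ is coupled to $\Sp_8$ by its vector module and to $\Sp_6$ by a half-spin module, and $\SL_4$ is coupled to $\Sp_6$ by $\Lambda^2\CC^4$.
\end{rmk}

\section{Rigid points in indecomposable modules}\label{sec:local}

\subsection{Modules for a simple group}
Let $Q$ be a simple group and $E$ a non-trivial irreducible module of dimension $e$. Put $\hat Q=\I(E)$ if $E$ is self-dual and $\hat Q=\GL(E)$ otherwise. In this subsection, $\hat y\in\hat\qa$ is rigid for $Q$ and fixed by a torus $T\subset Q$ with $\dim T\geq4$. We write $y$ for its projection to $\qa$. By \eqref{eq:char},
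\begin{equation}\label{eq:commute}
[\hat y,\hat\qa_\chi]=0\quad\text{if $\chi$ is not a weight of $T$ on $\qa$.}
\end{equation}
We use the list of irreducible modules with $e<\dim Q$ from \cite{AVE}.

\begin{lemma}\label{lem:spin9}
If $E$ is the spin module of $\Spin_9$, then $\hat y=0$.
\end{lemma}
\begin{proof}
Here $T$ is a maximal torus, so $\hat y$ acts by a scalar $\hat y(s)=-\hat y(-s)$ on each weight $s=\frac12(\pm1,\pm1,\pm1,\pm1)$. If $s$ and $s'$ differ in one sign, then $s+s'$ is not a root, and \eqref{eq:commute} gives $\hat y(s')=-\hat y(s)$. Four such steps give $\hat y(-s)=\hat y(s)$.
\end{proof}

\begin{lemma}\label{lem:standard}
If $E$ is self-dual and $\hat y$ has at least $8$ non-zero eigenvalues, then $E$ is a standard module.
\end{lemma}
\begin{proof}
By \eqref{eq:dim} and Lemma~\ref{lem:orbits},
\[
\min\{8e-52,\ e(e-2)/4\}\leq2\dim Q-8 .
\]
The left-hand side is at least $5e$ for $e\geq22$. Since $\dim Q\geq24$, we get $e<\dim Q$. The non-standard self-dual modules with this property in rank at least $4$ are $\Lambda^2_0\CC^{2n}$ for $\Sp_{2n}$, where $e\geq27$ and $\dim Q\leq4e/3$, and the following:
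\[
\begin{array}{c|ccccccc}
Q&\Spin_9&\SL_6&\Spin_{11}&\Spin_{12}&\Spin_{13}&F_4&E_7\\\hline
e&16&20&32&32&64&26&56\\
\dim Q&36&35&55&66&78&52&133
\end{array}
\]
Only $\Spin_9$ satisfies the inequality, and Lemma~\ref{lem:spin9} excludes it.
\end{proof}

\begin{lemma}\label{lem:spin}
Suppose that $Q$ has a standard module $W$ of dimension $w$ on which $y$ has at least $8$ non-zero eigenvalues, and that $E$ is not standard. For $\nu\neq0$ let $J_\nu$ be the sum of the weights of $T$ on the generalized $\nu$-eigenspace of $y$ in $W$. Then $10\leq w\leq14$, and:
\begin{enumerate}
\item On $W_\chi$ with $\chi\neq0$, all Jordan blocks of $y$ with non-zero eigenvalue have size one.
\item If $w>10$, then $J_\nu=0$.
\item If $w=10$, the weights of $W$ can be written as $\pm v_1,\ldots,\pm v_5$ such that $v_1+v_2+v_3+v_4=0$ and every $J_\nu$ is a multiple of $v_5$.
\end{enumerate}
\end{lemma}
\begin{proof}
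We have $\dim\hat Q\hat y+\dim Qy\leq2\dim Q-8$. If $E$ is not symplectic, this gives $e<\dim Q$. So $E$ is a spin or half-spin module with $w\leq14$, or $W$ is symplectic and $E=\Lambda^2_0W$. In the latter case $e=\dim Q-w-1$, so $\dim Qy\leq2w$, contrary to Lemma~\ref{lem:orbits}. If $E$ is symplectic, then $e<2\dim Q$. By Weyl's dimension formula this adds only $\Lambda^3_0\CC^8$ for $\Sp_8$, which is excluded by $48+20>64$. In view of Lemma~\ref{lem:spin9}, we are left with $Q=\Spin_w$ for $10\leq w\leq14$. Then $E$ is a half-spin module of $\Spin_{2m}\supset Q$, where $m=\lceil w/2\rceil$.

We may enlarge $T$ to a maximal torus of the stabilizer of $\hat y$. Let $\pm v_1,\ldots,\pm v_m$ be its weights on $\CC^{2m}$, with $v_m=0$ if $w$ is odd. Use the $v_i$ as coordinates to embed the real cocharacter space $\ta_{\mathbb R}$ in $\mathbb R^m$, and put $P=\ta_{\mathbb R}\cap[-1,1]^m$.

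Let $\sigma$ be a vertex of $P$. At least four of its coordinates are $\pm1$. It grades $\qa$ with degrees in $[-2,2]$, so by \eqref{eq:commute}, $\hat y$ acts by one and the same scalar on any two graded pieces of $E$ whose degrees differ by more than $2$. The extreme degrees of $E$ differ by at least $4$. If they differed by more, $\hat y$ would be a scalar and $y=0$. So they differ by exactly $4$, and $\hat y$ is a scalar $c$ outside the middle degree. This $c$ does not depend on $\sigma$. For symplectic $E$ it is zero. For $w=10,14$, at least $6$ dimensions of $E$ lie outside the middle degree, while \eqref{eq:dim} forces $\hat y$ to have an eigenspace of codimension at most $5$.

The vertices span $\ta_{\mathbb R}$, so $\hat y-c$ is supported on a single weight space $E_\eta$. After changing signs of the $v_i$, the module $E$ has a basis indexed by the even subsets $S\subset\{1,\ldots,m\}$, with weights $\eta-v_S$, where $v_S=\sum_{i\in S}v_i$. As $\eta$ has the middle degree for every vertex,
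\begin{equation}\label{eq:even}
|v_S(\sigma)|\leq2\quad\text{for all $\sigma\in P$ and all even $S$.}
\end{equation}
We claim that $\{1,\ldots,m\}$ splits into blocks $A$ such that every even $S$ with $v_S=0$ is a union of blocks, and $v_A=0$ for all blocks except one singleton when $m=5$.

Let $m=5$. There is at most one linear relation among the $v_i$, and by the maximality of $T$ it has the form $v_S=0$ with $S$ even. Unless there is such a relation with $|S|=4$, some point of $P$ has four coordinates equal to $1$, against \eqref{eq:even}.

For $m\geq6$, condition \eqref{eq:even} shows that a vertex with three coordinates equal to $1$ has all others equal to $-1$, and likewise with opposite signs. This requires $m=6$. Any other vertex is a permutation of $(1,1,-1,-1,u_5,\ldots,u_m)$ with $u_i+u_j=0$ for $i\neq j$. For $m=6$ we conclude that $v_1+\cdots+v_6=0$. There is at most one further independent relation, so at most one complementary pair of proper non-empty subsets has sum zero. Take these as the blocks if they exist, and a single block otherwise.

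For $m=7$ every vertex is a permutation of $(1,1,-1,-1,0,0,0)$, so $\dim P=4$. Along each of the four edges at this vertex, three non-zero entries stay fixed and the entry in the remaining position $i$ moves to a position $j(i)\in\{5,6,7\}$. The edges span $\ta_{\mathbb R}$. Hence $\ta_{\mathbb R}$ is defined by $v_A=0$ for the three blocks $A=\{k\}\cup j^{-1}(k)$. This proves the claim. For odd $w$, the set $\{m\}$ is a block.

Thus $L=\prod_A\SL(\CC^A)$ lies in $Q$. It acts trivially on $E_\eta$ and on $(E^*)_{-\eta}$, so it fixes $\hat y$ and $y$. For $|A|\geq3$, Schur's lemma shows that $y$ is scalar on $\CC^A$ and on its dual. For $|A|=2$ it acts on their sum through $\mathfrak{sl}_2$, so it is semisimple or nilpotent there. The singletons contribute weight zero, except for $m=5$, where $y$ acts on the last plane through $\so_2$. This gives (1). The generalized eigenspaces of $y$ are $L$-modules and $L$ has no characters, which gives (2) and (3).
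\end{proof}

\subsection{Tensor products}\label{sec:tensor}
Let $M=B_1\otimes\cdots\otimes B_k$ be a symplectic tensor product of formed spaces, and let $K=\prod\I(B_i)$, with moment maps $\mu_i$. Write $D_i$ for the product of the factors other than $B_i$. For $x\in M$, let $B_i^\times$ be the sum of the generalized eigenspaces of $\mu_i(x)$ with non-zero eigenvalue. We call $x$ \emph{concise} if all the maps $x\colon D_i\to B_i$ are onto.

\begin{lemma}\label{lem:concise}
Let $x$ be rigid, concise, and fixed by a torus $T\subset K$ with $\dim T\geq4$. If $\dim B_1^\times\geq8$ and $\dim B_i\geq2$ for all $i$, then $k=2$.
\end{lemma}
\begin{proof}
Suppose $k\geq3$. Let $B_i$ be a largest factor, $n$ the largest dimension among the others, and $t$ the product of the remaining dimensions. The operator $x^*x$ on $D_i$ has rank $\dim B_i\geq n$ and is rigid for $Q=\prod_{j\neq i}\I(B_j)$. Since $B_i$ is a quotient of $D_i$, the torus $T$ embeds in $Q$. So the orbit $\OO$ of $x^*x$ satisfies
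\[
\dim\OO\leq2\dim Q-8\leq(n+1)(n+t)-8 .
\]

Assume $t\geq3$. If $n\geq8$, compare with $\dim\OO\geq nt(n-1)/2$. This contradicts the second bound for $t\geq4$, and the first bound, which is at most $n(n+1)-2$, for $t=3$. If $n\leq7$, then $i=1$ and $x^*x$ has at least $8$ non-zero eigenvalues. As $Q$ has rank at least $4$, we have $nt\geq16$. Lemma~\ref{lem:orbits} gives $\dim\OO\geq\frac72nt>nt+8n+t-8$, again a contradiction.

So $t=2$ and $M=A\otimes B\otimes C$ with $\dim A=2$. The rest of the argument is symmetric in $B$ and $C$. Let $T'$ be the largest subtorus of $T$ acting trivially on $A$. It has the same weights on $B$ and on $C$, among them at least three pairs $\pm\chi\neq0$. From now on $\chi,\psi$ denote non-zero weights of $T'$. Put $b_\chi=\dim B_\chi$, $c_\chi=\dim C_\chi$ and $\delta_\chi=b_\chi-c_\chi$. Write $\mu_B,\mu_C$ for the moments of $x$. Let $o_B(\chi,\psi)$ be the rank of $\xi\mapsto\mu_B\xi-\xi\mu_B$ on $\Hom(B_\chi,B_\psi)$, define $o_C$ likewise, and put $o=o_B+o_C$.

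The point $x$ is fixed by a torus $T''$ with one factor for each pair $\pm\chi$, which scales $B_\chi,C_\chi$ by $s$ and $B_{-\chi},C_{-\chi}$ by $s^{-1}$. Applying \eqref{eq:char} to $T''$ gives
\begin{equation}\label{eq:cross}
o(\chi,\psi)\leq2\delta_\chi\delta_\psi\quad\text{for }\psi\neq\pm\chi .
\end{equation}
The component of $x$ in $\bigoplus_{\chi\neq0}A\otimes B_\chi\otimes C_{-\chi}$ is rigid for $\I(A)\times\prod_{\pm\chi}\GL(B_\chi)\times\GL(C_\chi)$, since on this subspace $d\mu_x$ takes values in the Lie algebra of that group. It is fixed by a torus of dimension at least $4$. So \eqref{eq:dim} gives $\sum_{\pm\chi}(o(\chi,\chi)-2\delta_\chi^2)\leq6-8$. Fix $\chi$ with $o(\chi,\chi)<2\delta_\chi^2$. By symmetry we may assume $\delta_\chi>0$.

Since $x$ is concise, $\mu_B$ has rank at least $2\delta_\psi$ on each $B_\psi$. In particular $b_\psi\geq2\delta_\psi$, and $\mu_B\neq0$ on $B_\chi$. Choose $\psi\neq\pm\chi$. The two numbers $o_B(\chi,\pm\psi)$ cannot both vanish, so $\delta_\psi>0$ by \eqref{eq:cross}. Let $p$ be the largest dimension of an eigenspace of $\mu_B$ on $B_\psi\oplus B_{-\psi}$. Then
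\[
o_B(\chi,\psi)+o_B(\chi,-\psi)\geq b_\chi(2b_\psi-p)\geq2\delta_\chi\min\{b_\psi,4\delta_\psi\}\geq4\delta_\chi\delta_\psi .
\]
By \eqref{eq:cross}, equality holds throughout and $o_C(\chi,\pm\psi)=0$. The latter forces $\mu_C=0$ on $C_\chi$. The former gives $b_\chi=2\delta_\chi$ and $p=b_\psi=2\delta_\psi$. So $\mu_B$ is invertible on $B_\psi\oplus B_{-\psi}$ with just two eigenvalues $\pm\nu$, and it has no other eigenvalues on $B_\chi$. As $T''$ fixes $x$, we have $\tr(\mu_B|B_\chi)=-\tr(\mu_C|C_\chi)=0$. Hence $\nu$ and $-\nu$ both occur $\delta_\chi$ times on $B_\chi$, and $o_B(\chi,\chi)\geq2\delta_\chi^2$. This contradicts the choice of $\chi$.
\end{proof}

\begin{prop}\label{prop:link}
Let $x\in M$ be rigid and fixed by a torus whose weights on $B_1^\times$ span a space of dimension at least $4$. Then $B_i^\times\neq0$ for exactly one other index, say $i=2$. There is a $K_x^\circ$-equivariant isomorphism $a\colon B_2^\times\to B_1^\times$ with
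\[
aa^*=\mu_1(x)|B_1^\times,\qquad-a^*a=\mu_2(x)|B_2^\times .
\]
Moreover, there is a linear map $\iota\colon\Hom(B_2^\times,B_1^\times)\to M$ preserving the symplectic forms such that $d\mu_x(\iota u)=(ua^*+au^*,\ -u^*a-a^*u,\ 0,\ldots,0)$.
\end{prop}
\begin{proof}
We use induction on $\dim M$. If $x$ is concise, then by Lemma~\ref{lem:concise} only two factors have dimension greater than one. Take for $a$ the restriction of $x$ and for $\iota$ the inclusion.

Otherwise $x\colon D\to B$ is not onto for some $B=B_i$, $D=D_i$. Let $B'=D/\ker(x^*x)$, with the form pulled back by $x$, and let $x'\colon D\to B'$ be the projection. Then $\dim B'<\dim B$ and $x'^*x'=x^*x$. So the moments $\mu_j$ with $j\neq i$ are unchanged, and $K_x$ acts on $B'\otimes D$ fixing $x'$. Let $D^\times$ be the part of $D$ on which $x^*x$ is invertible. Its images under $x$ and $x'$ are $B^\times$ and $B'^\times$, and we identify these.

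Let $U(x)$ be the space of all $v$ with $d\mu_j(v)\in\ia(B_j^\times)$ at $x$ for every $j$. It suffices to find a linear map $U(x')\to U(x)$ that preserves $\omega$ and all $d\mu_j$. For then $x'$ is rigid, and the assertion for $x'$ implies the one for $x$.

Let $v\in U(x')$. Since $x'\colon D^\times\to B^\times$ is invertible, some $u\in\Hom(D^\times,B^\times)$ has $d\mu_i(u)=d\mu_i(v)$. Since $x'$ is onto, Witt's theorem gives $\ker d\mu_i=\ia(D)x'$. So $v=u+\xi x'$ with $\xi\in\ia(D)$, and we choose $u,\xi$ linearly in $v$. Send $v$ to $u+\xi x$. At both points the moment of $\I(B_i)$ varies by $d\mu_i(u)$, and that of $\I(D)$ by $d\mu_D(u)-[\xi,x^*x]$. The symplectic products agree too, because they are determined by $\omega(u,u')$, by the pairings of $d\mu_D(u)$ with $\xi'$ and of $d\mu_D(u')$ with $\xi$, and by $\langle x^*x,[\xi,\xi']\rangle$.
\end{proof}

\section{Non-existence of linear quotients for orbits of large rank}\label{sec:large}

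We now prove the converse of Theorem~\ref{thm:small}.

\begin{thm}\label{thm:large}
Let $\lambda\in\ga=\ia(V)$ be semisimple with non-zero eigenvalues $\pm\lambda_1,\ldots,\pm\lambda_r$. If $r\geq5$, or if $r=4$ and none of the sums $\lambda_1\pm\lambda_2\pm\lambda_3\pm\lambda_4$ vanishes, then $\OO_\lambda$ is not a linear quotient.
\end{thm}

The proof occupies the rest of this section.

\subsection{Deformed preprojective algebras}
Let $\Pi^\kappa$ be the deformed preprojective algebra of a quiver without loops. Its modules are the representations of the double quiver whose moment map at each vertex $i$ is the scalar $\kappa_i$. Write $(\ ,\ )$ for the symmetric Cartan form on dimension vectors. We use the following facts.
\begin{enumerate}
\item[(P1)] For finite-dimensional modules $R,R'$ there is a three-term complex, exact in each argument, with cohomology $\Hom(R,R')$, $\Ext^1(R,R')$, $\Hom(R',R)^*$ and Euler characteristic $(\dimv R,\dimv R')$ \cite[Section~2]{CBK}. For $R=R'$ its differentials are the infinitesimal action and the derivative of the moment map, so $\Ext^1(R,R)$ is a symplectic space.
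\item[(P2)] The dimension vector $d$ of a simple module is a positive root with $\kappa\cdot d=0$. Every positive root $d$ with $\kappa\cdot d=0$ is the dimension vector of some module. See \cite[Theorems~1.2 and~3.3]{CB01} and \cite{Kac}.
\item[(P3)] Every root is positive or negative and has connected support. If $\gamma,\gamma'$ are positive real roots with $(\gamma,\gamma')<0$, then $\gamma+\gamma'$ is a root \cite{Kac}.
\end{enumerate}

\begin{lemma}\label{lem:ext}
Let $S,S'$ be composition factors of $R,R'$. Suppose $S'$ is not among the remaining composition factors of $R$, and $S$ is not among the remaining ones of $R'$. If $\Ext^1(R,R')=0$, then $\Ext^1(S,S')=0$.
\end{lemma}
\begin{proof}
Choose a submodule $U\subset R$ with simple top $S$, and a quotient $C$ of $R$ with simple socle, such that $U\to C$ has image $S$. Choose $U',C'$ likewise. Consider
\[
\Ext^1(C,U')\to\Ext^1(C,S')\to\Ext^1(S,S')\to\Ext^1(U,S')\to\Ext^1(U,C').
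\]
By (P1), the first two maps are onto because $\Hom(\operatorname{rad}U',C)=\Hom(S',C/S)=0$. The last two are injective because $\Hom(\operatorname{rad}U,S')=\Hom(U,C'/S')=0$. The composite factors through $\Ext^1(R,R')$.
\end{proof}

\begin{lemma}\label{lem:roots}
If $d\neq d'$ are real roots with coordinate $1$ at a vertex $\infty$, then $(d,d')\leq1$.
\end{lemma}
\begin{proof}
If $d'$ is not the simple root $\alpha_\infty$, then $(\alpha_\infty,d')\leq1$, since the support of $d'$ is connected. For the same reason, if $d\neq\alpha_\infty$, then $(d,d)=2$ forces $(d,\alpha_i)>0$ for some $i\neq\infty$. So reflections at vertices other than $\infty$ reduce us to $d=\alpha_\infty$.
\end{proof}

\subsection{The quiver of a linear quotient}
Assume that the orbit in Theorem~\ref{thm:large} is a linear quotient, and take $\Gamma$ and $x\in M$ from Proposition~\ref{prop:rigid}. After passing to a finite cover, $\Gamma$ is a product of a torus and simply connected simple factors. Write $M$ as an orthogonal sum of modules $M_j$, each either irreducible or the sum of an irreducible Lagrangian submodule and its dual. The components $x_j$ of $x$ are rigid.

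Let $T$ be a maximal torus of $\Gamma_x^\circ$. It covers a maximal torus of $G$, and we regard $\lambda$ as an element of $\ta$. Let $\pm e_1,\ldots,\pm e_r$ be the weights of $V$ that do not vanish on $\lambda$. We call this set a \emph{frame}. For $r=4$ we admit two more frames, the sets of $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$ with an even, respectively odd, number of minus signs. Every frame $F$ consists of $r$ linearly independent elements and their negatives, and none of them vanishes on $\lambda$. Moreover,
\begin{equation}\label{eq:weyl}
\text{any $\chi,\psi\in F$ with $\chi(\lambda)=\psi(\lambda)$ are conjugate under the Weyl group of $\Gamma_x^\circ$,}
\end{equation}
because $\chi-\psi$ is then zero or a root of $G_\lambda$.

Fix a frame $F$. A \emph{node} is a simple factor $Q$ of $\Gamma$ with a standard module $W_Q$ whose weights include $F$. This module is unique, also for $\Spin_8$. To each node we attach \emph{legs} $\ell$, each with a $T$-invariant operator $y_\ell$ on $W_Q$:
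\begin{itemize}
\item If $M_j$ is reducible and is a multiple of $W_Q$ as a $Q$-module, then $\GL(W_Q)$ acts on it, commuting with the other factors of $\Gamma$. Let $z\in\gl(W_Q)$ be the moment of $x_j$. We attach a \emph{pair} of legs, with operators $z$ and $-z^*$.
\item For every other $M_j$ on which $Q$ acts non-trivially, we attach a \emph{single} leg with operator $\mu_Q(x_j)$.
\item If $Q=G$, we attach one more single leg, the \emph{source}, with operator $-\lambda$.
\end{itemize}
Since $\mu_H(x)$ is central, $\sum_\ell y_\ell=0$ at every node.

A single leg is \emph{full} if $y_\ell$ has a non-zero eigenvalue on $(W_Q)_\chi$ for every $\chi\in F$. Suppose a full leg at $Q$ comes from an irreducible $M_j$ that is a multiple of $W_Q$. Write $M_j$ as a tensor product of irreducible modules of the simple factors. By Proposition~\ref{prop:link} and Lemmas~\ref{lem:inherit} and~\ref{lem:standard}, exactly one other tensor factor has a non-nilpotent moment, and it is $W_{Q'}$ for a node $Q'$ at which $M_j$ gives a full leg. We call these two legs \emph{linked}, and keep the maps $a\colon W_{Q'}^\times\to W_Q^\times$ and $\iota$ of the proposition. All legs that are not linked are \emph{free}. Thus a full free single leg at $Q$ is either the source, or it comes from a summand built on an irreducible $Q$-module $E\not\cong W_Q$.

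We form a quiver whose vertices are the nodes together with an arm for each leg, and a representation $R$ of its double. The space at $Q$ is $W_Q$. For each leg choose scalars $t_1,\ldots,t_N$, and put the image of $(y_\ell-t_1)\cdots(y_\ell-t_k)$ at the $k$-th vertex of the arm. The outward maps are the $y_\ell-t_k$, and the inward maps are the inclusions. For a free leg we require the last image to be zero, and for the two legs of a pair we use opposite scalars. For two linked legs we take all $t_k=0$ and a common large $N$. Their arms then end in $W_Q^\times$ and $W_{Q'}^\times$, and we join the ends by an edge carrying $a$ and $b=a^*$. This makes $R$ a $\Pi^\kappa$-module, with $\kappa$ determined by the $t_k$. The group $\Gamma_x^\circ$ acts on $R$ by automorphisms. Let $R=\bigoplus R_\chi$ be the decomposition under $T$.

\begin{lemma}\label{lem:vanish}
$\Ext^1(R_\chi,R_\psi)=0$ whenever $\chi+\psi\neq0$.
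\end{lemma}
\begin{proof}
Consider tuples $p$ consisting of an element $\xi_\ell\in\gl(W_Q)$ for each leg and a variation $(\dot a,\dot b)$ of $(a,b)$ for each link. For a linked leg let $\dot y_\ell$ be the resulting variation of $ab$ or $-ba$, and put $\dot y_\ell=0$ for a free leg. Let $\KK$ be the space of tuples with $\sum_\ell([\xi_\ell,y_\ell]+\dot y_\ell)=0$ at every node. It carries the skew form
\[
\Omega(p,p')=\sum_\ell\tr\bigl([\xi_\ell,y_\ell]\xi'_\ell+\dot y_\ell\xi'_\ell-\dot y'_\ell\xi_\ell\bigr)+\sum_{\text{links}}\omega\bigl((\dot a,\dot b),(\dot a',\dot b')\bigr).
\]

An element of $\KK$ defines a first-order deformation of $R$: let $\xi_\ell$ act on the first two maps of the arm at their node end, add $\dot y_\ell$ to the outward maps, and vary $(a,b)$. The resulting map $\KK\to\Ext^1(R,R)$ pulls the symplectic form back to $\Omega$. It is also onto. Indeed, in any first-order deformation of $R$ the outward maps stay surjective and the inward maps stay injective. So each arm is isomorphic to the chain of images built from a deformation of $y_\ell$, and these images have constant rank. For a free leg, such a deformation is tangent to the conjugacy class (compare \cite{KP79,CB03}). For a linked leg, split it into its invertible and nilpotent parts. The same then applies to the nilpotent part.

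Define an involution $\tau$ of $\KK$ by $\xi_\ell\mapsto-\xi_\ell^*$, combined with the exchange of the legs in each pair, and by $(\dot a,\dot b)\mapsto(-\dot b^*,\dot a^*)$. It preserves $\Omega$. A fixed tuple defines a tangent vector to $M\times\OO_{-\lambda}$ at $(x,-\lambda)$: add the vectors $\xi_\ell x_j$, using only the leg $z$ of each pair, the vectors $\iota(\dot a)$, and $[\xi_\ell,-\lambda]$ for the source. The groups that act on $M_j$ for different nodes commute with one another and with the remaining factors of $\Gamma$. Together with Proposition~\ref{prop:link}, this shows that these tangent vectors lie in the kernel of $d\mu$ and that their symplectic products are given by $\frac12\Omega$. Modulo $\ga\cdot(x,-\lambda)$, which lies in its radical, that kernel is spanned by $\ker d\mu_x$. So it is isotropic, and $\Omega$ vanishes on $\KK^\tau$.

Write $\KK=\bigoplus\KK(\chi,\psi)$, where $\KK(\chi,\psi)$ consists of tuples of maps from weight $\chi$ to weight $\psi$. Then $\Omega$ pairs $\KK(\chi,\psi)$ only with $\KK(\psi,\chi)$, and $\tau\KK(\chi,\psi)=\KK(-\psi,-\chi)$. For $p\in\KK(\chi,\psi)$ and $p'\in\KK(\psi,\chi)$ with $\chi+\psi\neq0$, we obtain
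\[
0=\Omega(p+\tau p,p'+\tau p')=2\Omega(p,p').
\]
So the perfect pairing of $\Ext^1(R_\chi,R_\psi)$ with $\Ext^1(R_\psi,R_\chi)$ is zero.
\end{proof}

The \emph{core} of the quiver consists of the nodes and the linked arms. In a simple module that is non-zero on the core, the outward maps of the free arms are onto and the inward maps are injective. So its dimensions along a free arm are the ranks of the products $\prod_{i\leq k}(y_\ell-t_i)$, and they encode the conjugacy class of $y_\ell$ on that module. The composition factors of $R_\chi$ that are non-zero on the core correspond to those of its restriction to the core, equipped with the operators $y_\ell$. This restriction does not involve the scalars chosen for the free legs.

The spaces of the core carry $T$-invariant non-degenerate forms, given on a linked arm by $(y_\ell^ku,y_\ell^kv)\mapsto\langle u,y_\ell^kv\rangle$. Up to sign, the set of all maps of the core and all $y_\ell$ is closed under adjoints. In this sense the restrictions of $R_\chi$ and $R_{-\chi}$ to the core are dual to each other.

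\subsection{Following the eigenvalues}
A \emph{terminal} is a leg of one of two kinds. The first kind is the source. The second is a leg at a node $Q=\Spin_8$ that comes from a summand built on a standard module other than $W_Q$, and whose operator is the image of $\lambda$ or of $-\lambda$ under $\ta\to\qa$. Terminals are full, free and single.

Fix a terminal $\ell_0$ and denote its node by $\infty$. For $\chi\in F$, the module $R_\chi$ has dimension one at $\infty$. Let $S_\chi$ be its composition factor that is non-zero there, and let $-\lambda_\chi$ be the scalar by which $y_{\ell_0}$ acts on it. Thus $\lambda_\chi=\chi(\lambda)$, up to a sign independent of $\chi$.

\begin{prop}\label{prop:exit}
There is a full free single leg $\ell\neq\ell_0$, at a node $Q$ say, with the following property. If $\chi\in F$ and $\dim(W_Q)_\chi=1$, then $y_\ell$ acts on $(W_Q)_\chi$ by $\lambda_\chi$, and $\dimv S_\chi$ and $\dimv S_{-\chi}$ differ on the arms of $\ell_0$ and $\ell$ and nowhere else.
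\end{prop}
\begin{proof}
Let $\chi,\psi\in F$. By \eqref{eq:weyl}, $S_\chi\cong S_\psi$ if and only if $\lambda_\chi=\lambda_\psi$. By Lemmas~\ref{lem:vanish} and~\ref{lem:ext}, $\Ext^1(S_\chi,S_\psi)=0$ for $\psi\neq-\chi$. Delete the arm of $\ell_0$, and let $d_\chi$ be the dimension vector of what remains of $S_\chi$. This is still a simple module, for a parameter of the form $\kappa^0+\lambda_\chi\alpha_\infty$. The deleted arm contributes $0$ to $(\dimv S_\chi,\dimv S_\psi)$ if $\lambda_\chi=\lambda_\psi$, and $-1$ otherwise. So by (P1) and (P2), the $d_\chi$ are real roots with
\begin{equation}\label{eq:pairing}
\kappa^0\cdot d_\chi=-\lambda_\chi,\qquad(d_\chi,d_\psi)=1\quad\text{if $\lambda_\chi\neq\lambda_\psi$ and $\psi\neq-\chi$.}
\end{equation}
In the latter case $d_\chi-d_\psi$ is a real root.

Put $\beta_\chi=d_\chi-d_{-\chi}\neq0$ and $c_\chi=(d_\chi,d_{-\chi})$. By duality, $\beta_\chi$ vanishes on the core, and if it is non-zero on one arm of a pair, then it is non-zero on both. The free arms span an orthogonal sum of root lattices of type $A$. From $(\beta_\chi,\beta_\chi)=4-2c_\chi$ we see that $c_\chi\leq1$, and that $\beta_\chi$ lies on one arm if $c_\chi=1$. By \eqref{eq:pairing},
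\begin{equation}\label{eq:repeat}
c_\chi=1\quad\text{if $\lambda_\chi=\lambda_\psi$ for some $\psi\neq\chi$.}
\end{equation}
Let $|\chi|$ be the sum of the core coordinates of $d_\chi$, and choose $\chi$ with $|\chi|$ minimal. Consider $\psi$ with $\lambda_\psi\neq\pm\lambda_\chi$.

\emph{Case $|\psi|>|\chi|$.} The four roots $d_{\pm\psi}-d_{\pm\chi}$ are positive. We show that $c_\chi=1$. Suppose $c_\chi\leq0$, and put $\gamma=d_\psi-d_{-\chi}$ and $\gamma'=d_{-\psi}-d_\chi$. If $c_\psi=1$, then $(\gamma,\gamma')=c_\chi-1<0$, so $\delta=\gamma+\gamma'$ is a positive root. It vanishes at $\infty$ and $\kappa^0\cdot\delta=0$. So there is a module $Z$ of dimension $\delta$ for the parameter of $S_\psi$. As $(d_\psi,\delta)=1$, there is by (P1) a non-zero map between $Z$ and $S_\psi$ in one direction. This is impossible, since $S_\psi$ is simple and non-zero at $\infty$. If $c_\psi\leq0$, reflect $d_{-\chi}$ in $\gamma'$ to get the real root $d'=d_{-\chi}-(1-c_\chi)\gamma'$. It has coordinate $1$ at $\infty$, it is smaller than $d_\psi$, and
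\[
(d',d_\psi)=1+(1-c_\chi)(1-c_\psi)\geq2 .
\]
This contradicts Lemma~\ref{lem:roots}.

\emph{Case $|\psi|=|\chi|$.} The four roots $d_{\pm\psi}-d_{\pm\chi}$ vanish on the core. So each step of the cycle $d_\chi,d_\psi,d_{-\chi},d_{-\psi},d_\chi$ changes exactly one arm, and an arm that changes does so at least twice. If only one arm changes, both $\beta_\chi$ and $\beta_\psi$ lie on it. Otherwise two arms change, each there and back. They must alternate, since $\beta_\chi,\beta_\psi\neq0$. Then $\beta_\chi$ and $\beta_\psi$ are both non-zero on both arms, and $d_\psi$ agrees with $d_\chi$ on one of them and with $d_{-\chi}$ on the other.

Suppose $\beta_\chi$ does not lie on one arm. Then $c_\chi\neq1$. By \eqref{eq:repeat} and the two cases, every $\psi\neq\pm\chi$ is in the last situation. There are at least six such $\psi$ and only two possible vectors $d_\psi$. By \eqref{eq:pairing} and \eqref{eq:repeat}, some $c_\psi$ equals $1$, although $\beta_\psi$ meets two arms. This is a contradiction.

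Hence $\beta_\chi$ lies on the arm of one free leg $\ell$, which must be single, and so does $\beta_\psi$ for every $\psi$ with $|\psi|=|\chi|$. For such $\psi$, the operator $y_\ell$ on $S_\psi$ is not conjugate to $y_\ell$ on $S_{-\psi}$, that is, to its own negative. So it is not nilpotent.

Let $\nu\neq0$ be an eigenvalue of $y_\ell$ on $S_\chi$. We may reorder the scalars of $\ell$ so that those equal to $\nu$ come last, which affects neither the core nor the choice of $\ell$. Then the multiplicity of $\nu$ is a coordinate of the dimension vector. For $|\psi|>|\chi|$, the inequalities $d_{\pm\psi}\geq d_\chi$ show that $\nu$ is an eigenvalue on both $S_\psi$ and $S_{-\psi}$. So $\nu$ and $-\nu$ are eigenvalues on $S_\psi$.

It follows that $\ell$ is full, and that $\dim(W_Q)_\psi=1$ only if $|\psi|=|\chi|$. For such $\psi$, take traces in the relations $\sum y_{\ell'}=0$ on $S_\psi$ and add them over all nodes. Linked legs cancel. Subtracting the same sum for $S_{-\psi}$ removes all free legs except $\ell_0$ and $\ell$, and leaves $\tr(y_\ell|S_\psi)=\lambda_\psi$.
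\end{proof}

\begin{lemma}\label{lem:terminal}
The leg $\ell$ in Proposition~\ref{prop:exit} is a terminal.
\end{lemma}
\begin{proof}
Put $W=W_Q$. If $\ell$ is not the source, it comes from a summand built on an irreducible $Q$-module $E\not\cong W$. If $E$ is standard, then $Q=\Spin_8$, all weights of $W$ have multiplicity one, and $\ell$ is a terminal by the proposition. Suppose $E$ is not standard. Then Lemma~\ref{lem:spin} applies to $y=y_\ell$. As $\dim W\leq14$, some $\chi\in F$ has $\dim W_\chi=1$. For any such $\chi$ and $\nu=\lambda_\chi$ we claim that
\begin{equation}\label{eq:J}
J_\nu=\sum_{\psi\in F,\ \lambda_\psi=\nu}\psi .
\end{equation}

If $\psi\in F$ and $\lambda_\psi=\pm\nu$, then $R_\psi\cong R_{\pm\chi}$, so $W_\psi$ is a line with eigenvalue $\pm\nu$. Let $\psi$ be any other non-zero weight of $W$, and $Z$ a composition factor of $R_\psi$ that is non-zero at $Q$. Neither $\nu$ nor $-\nu$ is an eigenvalue of $y_{\ell_0}$ on $R_\psi$, so $S_{\pm\chi}$ does not occur in $R_\psi$. The remaining composition factors of $R_{\pm\chi}$ vanish at $Q$. By Lemmas~\ref{lem:vanish} and~\ref{lem:ext} and (P1), $\dimv Z$ is orthogonal to $\dimv S_\chi$ and to $\dimv S_{-\chi}$. Their difference lies on the arms of $\ell_0$ and $\ell$. Pairing its part on either arm with $\dimv Z$ gives a telescoping sum, equal up to sign to
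\[
\dim\ker(y_{\ell'}-\nu)-\dim\ker(y_{\ell'}+\nu),\qquad\ell'\in\{\ell_0,\ell\},
\]
with the kernels taken on $Z$. This vanishes for $\ell_0$, and hence for $\ell$. By Lemma~\ref{lem:spin}(1), $\nu$ and $-\nu$ have the same multiplicity on $W_\psi$. So the contributions of $\psi$ and $-\psi$ to $J_\nu$ cancel, which proves \eqref{eq:J}.

In particular $J_\nu\neq0$, so $\dim W=10$. Since $v_1,\ldots,v_4$ are dependent, $v_5\in F$. At least three pairs in $F$ have multiplicity one, so we can choose $\chi\neq\pm v_5$. Then \eqref{eq:J} is not a multiple of $v_5$, contrary to Lemma~\ref{lem:spin}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Proposition~\ref{prop:exit} and Lemma~\ref{lem:terminal} assign to each terminal $\ell_0$ of a frame a different terminal $\ell$ of that frame. If $r\geq5$, then no node is $\Spin_8$ and the source is the only terminal, a contradiction.

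Let $r=4$. The modules $S_\chi$ are non-zero at the node of $\ell$, where $R_\chi$ has dimension one. So starting from $\ell$ we find the same modules $S_\chi$, and we are led back to $\ell_0$. Hence each of the three frames has an even number of terminals.

On the other hand, a factor $\Spin_8$ that is a node for one frame is a node for all three, through its three standard modules. A summand that gives a terminal at this factor therefore does so for exactly two frames. The source is a terminal for all three frames if $G=\Spin_8$, and for one frame otherwise. So the total number of terminals is odd, a contradiction.
\end{proof}

\section{Exceptional groups and cotangent bundles of flag varieties}\label{sec:final}

We use Onishchik's theorem \cite{On}: for an exceptional group $G$, the connected automorphism group of a flag variety $G/P\neq\{\mathrm{pt}\}$ is the adjoint group of $G$, except for the five-dimensional quadric of $G_2$, where it is $\SO_7$.

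\begin{prop}\label{prop:exceptional}
Let $G$ be exceptional and $\lambda\neq0$ semisimple. Then $\OO_\lambda$ is a linear quotient if and only if $G=G_2$ and $\lambda$ is conjugate to a multiple of a short root.
\end{prop}
\begin{proof}
Suppose $\OO_\lambda$ is a linear quotient. The connected centralizer $C$ of $H$ in $\Sp(M)$ is a product of classical groups and contains the image of $G$. It acts on $\OO_\lambda$, and $\mu_C$ identifies $\OO_\lambda$ with an adjoint orbit of $C$. This orbit is affine, hence semisimple, so it fibers over a flag variety of $C$ on which $G$ is transitive. By Onishchik's theorem, $G=G_2$ and this flag variety is the quadric. So $\lambda$ is conjugate to a multiple of a short root.

Conversely, take an element of rank $2$ in $\so_7$ that is fixed by a maximal torus of $G_2$. It projects to a multiple $\lambda$ of a short root. Its $G_2$-orbit is closed and has dimension at least $10$, so it is the whole $\SO_7$-orbit. As $G_\lambda$ is connected, this orbit maps isomorphically to $\OO_\lambda$. Now apply Theorem~\ref{thm:small}.
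\end{proof}

Together with Theorems~\ref{thm:small} and~\ref{thm:large}, this completes the classification.

\begin{thm}\label{thm:main}
Let $G$ be simple and $\lambda\in\ga$ semisimple and non-zero. Then $\OO_\lambda$ is a linear quotient exactly in the following cases:
\begin{enumerate}
\item $\ga=\mathfrak{sl}_n$.
\item $\ga=\so(V)$ or $\spa(V)$, and $\lambda$ has rank at most $6$ on $V$.
\item $\ga=\so(V)$ or $\spa(V)$, and $\lambda$ has rank $8$ with $\lambda_1\pm\lambda_2\pm\lambda_3\pm\lambda_4=0$ for some signs.
\item $G=G_2$, and $\lambda$ is conjugate to a multiple of a short root.
\end{enumerate}
In particular, all semisimple orbits of $G$ are linear quotients if and only if $G$ has type $A_n$, $B_2$, $B_3$ or $C_3$.
\end{thm}

For a character $\theta$ of $H$ such that $H$ acts freely on the $\theta$-semistable points of $\mu_H^{-1}(0)$, let $X_\theta$ denote the quotient of this set by $H$.

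\begin{cor}
Let $G$ be simple with full flag variety $\mathcal B$. There are $H$, a symplectic $G\times H$-module $M$ and $\theta$ with $X_\theta\cong T^*\mathcal B$ as $G$-varieties if and only if $G$ has type $A_n$, $B_2$, $B_3$, $B_4$, $C_3$, $C_4$, $D_4$ or $D_5$.
\end{cor}
\begin{proof}
These are the types for which Theorem~\ref{thm:main} lists a regular element. Let $K\subset G$ be a maximal compact subgroup and $T\subset G$ the complexification of a maximal torus of $K$. By the Kempf--Ness theorem and hyperk\"ahler rotation \cite{HKLR,Na}, the freeness condition for $\theta$ is equivalent to freeness on $\mu_H^{-1}(d\theta)$, and $X_\theta$ is then $K$-equivariantly diffeomorphic to $X=\mu_H^{-1}(d\theta)/H$.

Suppose $X_\theta\cong T^*\mathcal B$. Then $X$ is connected, affine, of dimension $\dim G/T$, and has a point $p$ with $K_p=K\cap T$. Since $T$ fixes $p$, the orbit $Gp$ is closed and $G_p$ is reductive. So $G_p^\circ=T$ and $X=Gp$. The moment map of this homogeneous symplectic variety is an isomorphism onto a regular semisimple orbit.

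Conversely, the levels in Section~\ref{sec:small} are rational linear combinations of the eigenvalues of $\lambda$. So in the listed types we can arrange $\zeta=d\theta$ and $X\cong G/T$. The scalars of $M$ contract $X_\theta$ onto their fixed locus, which is smooth, projective, isotropic and $G$-stable. Each of its components contains a $T$-fixed point. The $T$-fixed points are finite in number, hence fixed by the scalars, and they lie on one $K$-orbit of half the dimension of $X_\theta$. So the fixed locus is this orbit, a copy of $\mathcal B$. The symplectic form identifies its normal bundle with $T^*\mathcal B$, and the scalars act there with a single weight. By Bia\l ynicki-Birula's theorem \cite{BB}, $X_\theta\cong T^*\mathcal B$.
\end{proof}

\begin{rmk}
Every regular semisimple orbit is a reduction of the universal hyperk\"ahler implosion by a maximal torus $T$. So outside types $A_n$, $B_2$, $B_3$ and $C_3$, the implosion is not a $G\times T$-equivariant reduction of a vector space by a reductive group.
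\end{rmk}

\begin{rmk}
The results concern quotients on which the action of $G$ comes from $M$. Without this requirement the list would be longer. For example, the orbit of $(1,1,1,1,1)$ in $\so_{10}$ is not a linear quotient, but as a variety it is isomorphic to the orbit of $(1,1,1,1)$ in $\so_9$, which is one.
\end{rmk}

\end{document}
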